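\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\widetilde{\mathcal{D}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\XX}{\widetilde{\mathcal{X}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\YY}{\widetilde{\mathcal{Y}}}
\newcommand{\BB}{\widetilde{\mathcal{B}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\title[Fredholm theory for vortices over the plane]
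{Fredholm Theory for Symplectic Vortices over the Plane: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact connected Lie group act on a symplectic manifold in a Hamiltonian
way, and freely on the zero level of the moment map. F.~Ziltener showed that the
linearized vortex equations over the plane, restricted to a Coulomb slice, define
a Fredholm operator between certain weighted Sobolev spaces, and he computed its
index. We give a short proof of this theorem for the full range of exponents and
weights. It needs neither Uhlenbeck's gauge theorem nor the Lockhart--McOwen
theory. The only estimates that it quotes are classical and unweighted.
\end{abstract}

\maketitle
\tableofcontents

\section{Main result and motivation}\label{sec:main}

Throughout, a compact connected Lie group $G$ acts on a symplectic manifold
$(M,\omega)$ without boundary, with equivariant moment map $\mu$. An invariant
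inner product identifies the Lie algebra $\g$ with its dual. Writing
$L_x:\g\to T_xM$ for the infinitesimal action, we thus have
\begin{equation}\label{eq:mu}
\langle d\mu(x)v,\xi\rangle=\omega(L_x\xi,v).
\end{equation}
There is one standing hypothesis.

\medskip
\noindent\textbf{(H)} \textit{Every point of $\mu^{-1}(0)$ has trivial
stabilizer.}
\medskip

Choose a $G$-invariant, $\omega$-compatible almost complex structure $J$, and give
$M$ the metric $\omega(\cdot,J\cdot)$. Let $P$ be a principal $G$-bundle over the
plane $\C$, which carries the coordinate $z=s+it$ and the area form
$\omega_0=ds\wedge dt$. By a \emph{pair} $w=(u,A)$ we mean a smooth equivariant
map $u:P\to M$ together with a smooth connection $A$ on $P$. The \emph{vortex
equations} of K.~Cieliebak, A.~R.~Gaio and D.~A.~Salamon \cite{CGS} and
I.~Mundet i Riera \cite{Mu} are
\[
(d_Au)^{0,1}=0,\qquad F_A+(\mu\circ u)\,\omega_0=0 .
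\]
Here $d_Au=du+L_uA$ takes values in $TM^u:=(u^*TM)/G$, and the curvature $F_A$
takes values in $\g_P:=(P\times\g)/G$. Solutions over $\C$ appear as bubbles in
the adiabatic limit of Gaio and Salamon \cite{GS}, and Salamon proposed to count
them in order to deform the Kirwan map. The linear theory behind such a count is
the following theorem of F.~Ziltener \cite{Zi1,Zi2}.

Let $2<p<\infty$ and $\lam\in\R$. The space $L^p_\lam$ is defined by the norm
$\|f\|_{p,\lam}:=\|(1+|z|^2)^{\lam/2}f\|_p$. We write $w\in\BB^p_\lam$ if $u(P)$
has compact closure and
\[
|d_Au|+|F_A|+|\mu\circ u|\in L^p_\lam .
\]
For such a pair and a section $\zeta=(v,\alpha)$ of $TM^u\oplus\Lambda^1(\g_P)$ of
class $W^{1,p}_\loc$ we put
\begin{align*}
\|\zeta\|_{w,p,\lam}&:=\|\zeta\|_\infty
 +\big\|\,|\na^A\zeta|+|d\mu(u)v|+|\alpha|\,\big\|_{p,\lam},\\
L_w^*\zeta&:=L_u^*v-d_A^*\alpha,\\
\D_w\zeta&:=\begin{pmatrix}
(\na^Av+L_u\alpha)^{0,1}-\frac12J(\na_vJ)(d_Au)^{1,0}\\
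d_A\alpha+\omega_0\,d\mu(u)v\end{pmatrix}.
\end{align*}
The connections $\na$ and $\na^A$, and the Maslov index $m(w)$ that appears below,
are recalled in Section~\ref{sec:back}. The domain and the target of $\D_w$ are
\begin{align*}
\X_w^{p,\lam}&:=\big\{\zeta\in W^{1,p}_\loc\ \big|\ L_w^*\zeta=0,\
\|\zeta\|_{w,p,\lam}<\infty\big\},\\
\Y_w^{p,\lam}&:=L^p_\lam\big(\Lambda^{0,1}(TM^u)\oplus\Lambda^2(\g_P)\big).
\end{align*}

\begin{thm}[Ziltener]\label{thm:main}
Suppose that $2<p<\infty$, $\lam>1-2/p$, and $w\in\BB^p_\lam$.
\begin{enumerate}[(i)]
\item $\X_w^{p,\lam}$ and $\Y_w^{p,\lam}$ are Banach spaces.
\item If also $\lam<2-2/p$, then $\D_w:\X_w^{p,\lam}\to\Y_w^{p,\lam}$ is a bounded
Fredholm operator, and its real index is $\dim M-2\dim G+2m(w)$.
\end{enumerate}
\end{thm}

In \cite{Zi1} it is assumed in addition that $\mu$ is proper and that
$\dim M>2\dim G$. We use neither assumption, nor the condition on $F_A$.

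Ziltener's proof has two halves, both in \cite{Zi1} and in the memoir \cite{Zi2}.
The first shows that the augmented operator $(\D_w,L_w^*)$ is Fredholm. It rests
on the weighted elliptic theory of R.~B.~Lockhart and R.~C.~McOwen (see
\cite{Lo}), which is linked to the above norms by a Hardy-type inequality. The
second half constructs a right inverse of $L_w^*$. It covers the plane by squares,
applies Uhlenbeck's gauge theorem to obtain uniformly bounded right inverses of
$d_A^*$ on the pieces, patches these together, and corrects the error.
S.~Venugopalan and G.~Xu \cite[Proposition 3.2]{VX} reproved the first half in the
case where $w$ is a vortex and $\lam<1$. They also work under (H) alone, and they
remark that the dimension assumption is unnecessary.

The proof given here is simpler for three reasons.

\begin{enumerate}[1.]
\item \emph{The second half is not needed.} Once the augmented operator is
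Fredholm, $L_w^*$ has closed image. An element that annihilates this image is a
parallel section which vanishes near infinity. Hence $L_w^*$ is onto, and this is
all that Theorem~\ref{thm:main} requires.
\item \emph{One change of variables replaces the weighted elliptic theory.} It
bounds the Cauchy transform in terms of
\begin{equation}\label{eq:I}
I:=\frac1{2\pi}\int_\C\frac{d^2\tau}{|\tau|^{\lam+2/p}\,|1-\tau|},
\end{equation}
where $d^2\tau$ is Lebesgue measure. This integral is finite exactly when
$1-2/p<\lam<2-2/p$.
\item \emph{No cokernel of a model operator has to be computed.} We add to the
problem a Cauchy--Riemann operator on a line bundle of degree $|m(w)|$. Up to a
compact term, the sum is a surjective operator whose kernel consists of
polynomials.
\end{enumerate}

The devices behind these steps are familiar in other settings. The first is the
usual relation between gauge fixing and stabilizers, and the third is the
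stabilization used in index theory. The second is the classical treatment of
homogeneous kernels \cite[Theorem 319]{HLP}. The gradient bound that we derive
from it is a special case of E.~M.~Stein's theorem \cite{St1} on singular
integrals with power weights.

Other ideas are taken directly from the earlier proofs. The augmented operator was
studied over closed surfaces in \cite{CGMS}. From \cite{Zi1} we take the gauge
defined by a slice, the dyadic use of Morrey's inequality, the comparison with a
model operator in a frame adapted to the complexified action, and the
factorization in Proposition~\ref{prop:N}. Our norm on the augmented domain, and
the way we check compactness, are as in \cite[(3.1) and Proposition 2.14]{VX}.
No result of these papers is assumed.

\subsection*{Organization of the article}
Section~\ref{sec:back} lists the estimates that we quote, fixes notation, and
expresses $m(w)$ as a winding number. Section~\ref{subsec:reduction} reduces
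Theorem~\ref{thm:main} to a statement about the augmented operator.
Section~\ref{subsec:aug} derives that statement from two propositions on operators
with constant coefficients, which are proved in Section~\ref{subsec:proofs}. The
appendix constructs the gauge at infinity.

\section{Background and notation}\label{sec:back}

From now on $2<p<\infty$, $\lam>1-2/p$ and $w=(u,A)\in\BB^p_\lam$ are fixed. Note
that $\lam>0$. We abbreviate
\[
\bar n:=\tfrac12\dim M-\dim G,\qquad B_r:=\{|z|<r\},\qquad \Om_r:=\{|z|\geq r\}.
\]
We set $\dbar:=\partial_s+i\partial_t$ and $\partial:=\partial_s-i\partial_t$,
without the factor $\frac12$, so that $\partial\dbar=\Delta$. The space
$W^{1,p}_\lam$ has the norm $\|f\|_{p,\lam}+\|df\|_{p,\lam}$. Constants $C$ may
depend on the fixed data and may change from line to line.

\subsection*{Classical estimates}
We quote the following three facts.
\begin{enumerate}
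\item[(F1)] (Morrey, Rellich; \cite[Chapter 5]{Ev}.) The space $W^{1,p}(\C)$
embeds continuously in $L^\infty$. If $U$ is a disc or an annulus
$\{r<|z|<r'\}$ with $0<r<r'<\infty$, then $W^{1,p}(U)$ embeds compactly in
$C(\overline U)$, and the oscillation of $f$ on $\overline U$ is at most
$C_U\|df\|_{L^p(U)}$.
\item[(F2)] (Calder\'on--Zygmund; \cite[Chapter III, \S1.3]{St2}.) The inequality
$\|df\|_p\leq C_p\|\dbar f\|_p$ holds for $f\in C^1_c(\C,\C)$, and hence for
$f\in W^{1,p}(\C,\C)$.
\item[(F3)] (Bessel potentials; \cite[Chapter V, \S3.3]{St2}.) The Fourier
multiplier $(1-\Delta)^{-1}$ is bounded from $L^p(\C)$ to $W^{2,p}(\C)$. By
rescaling, so is $(\kappa-\Delta)^{-1}$ for each $\kappa>0$.
\end{enumerate}

\subsection*{The connection $\na^A$ and complex notation}
Let $\na$ be the Levi-Civita connection of $M$, and let $X_\xi$ be the vector
field generated by $\xi\in\g$. Given a local section $\sigma$ of $P$, put
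$x:=u\circ\sigma$ and $a:=\sigma^*A$. Then $\sigma$ identifies $TM^u$ with $x^*TM$
and trivializes $\g_P$. In these terms
\begin{equation}\label{eq:local}
d_Au=dx+L_xa,\qquad \na^Av=\na v+\na_vX_a,\qquad \na^A\xi=d_A\xi=d\xi+[a,\xi].
\end{equation}
On a one-form $\alpha=\alpha_s\,ds+\alpha_t\,dt$ the connection $\na^A$ acts
componentwise. We identify $\alpha$ with the section $\alpha_s+i\alpha_t$ of
$\g_P^\C:=\g_P\otimes\C$.

For $y\in M$ let $\ell_y:\g^\C\to T_yM$ be the complex linear extension of $L_y$.
Its adjoint is also complex linear, and \eqref{eq:mu} gives
\begin{equation}\label{eq:ell}
\ell_y(\xi+i\xi')=L_y\xi+JL_y\xi',\qquad \ell_y^*v=L_y^*v+i\,d\mu(y)v.
\end{equation}

\subsection*{The Maslov index}
By a \emph{slice} we mean a submanifold $S\subseteq M$, diffeomorphic to an open
ball, such that $(g,y)\mapsto gy$ maps $G\times S$ diffeomorphically onto an open
subset of $M$. The next proposition is proved in the appendix.

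\begin{prop}[Gauge at infinity]\label{prop:gauge}
There are a slice $S$ on which $\ell_y$ is everywhere injective, a point
$x_\infty\in S\cap\mu^{-1}(0)$, a radius $R\geq1$, and a smooth section $\sigma$
of $P$ over $\Om_R$, such that $x:=u\circ\sigma$ takes values in $S$ and
\[
\lim_{z\to\infty}x(z)=x_\infty,\qquad |dx|+|\sigma^*A|\leq C|d_Au|.
\]
\end{prop}

We fix these objects. Using $\sigma$ to glue $P$ to the trivial bundle over
$\Om_R\cup\{\infty\}$, we see that the extensions in the following definition
exist.

\begin{defi}[\cite{Zi1}]\label{defi:m}
Extend $P$ to a bundle $\widetilde P$ over $S^2=\C\cup\{\infty\}$ in such a way
that $u$ has a continuous extension $\widetilde u:\widetilde P\to M$. The
\emph{Maslov index} $m(w)$ is the first Chern number of $(\widetilde u^*TM)/G$.
\end{defi}

The spaces $\ker\ell_y^*=(\im\ell_y)^\perp$ form a complex vector bundle of rank
$\bar n$ over the ball $S$. Choose a smooth trivialization
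$\iota_y:\C^{\bar n}\to\ker\ell_y^*$. In the gauge $\sigma$ the formulas
\begin{equation}\label{eq:Phi}
\Phi^1_z(h,\eta):=\iota_{x(z)}h+\ell_{x(z)}\eta,\qquad \Phi^2_z\beta:=\beta
\qquad(h\in\C^{\bar n},\ \eta,\beta\in\g^\C)
\end{equation}
define complex trivializations $\Phi^1$ of $TM^u$ and $\Phi^2$ of $\g_P^\C$ over
$\Om_R$.

Let $E\to\C$ be a complex vector bundle and $\Phi$ a smooth trivialization of $E$
over $\Om_R$. We write $\deg\Phi$ for the winding number of
$\det(\Phi_0^{-1}\Phi)$ along $|z|=R$, where $\Phi_0$ is any trivialization over
all of $\C$. The determinant induces an isomorphism
$\pi_1(\mathrm{GL}_n(\C))\cong\Z$ for $n\geq1$. Hence, if $\deg\Phi=0$, then
$\Phi|_{\Om_{R+1}}$ extends to a smooth trivialization over $\C$.

\begin{lemma}\label{le:deg}
We have $\deg\Phi^1=m(w)$ and $\deg\Phi^2=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:deg}]
Take any $\widetilde P$ and $\widetilde u$ as in Definition~\ref{defi:m}. The
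fiber over $\infty$ is mapped to $Gx_\infty$, so the condition
$\widetilde u\circ\sigma\in S$ extends $\sigma$ continuously to $\infty$. Formula
\eqref{eq:Phi} then trivializes $(\widetilde u^*TM)/G$ over $\Om_R\cup\{\infty\}$.
Thus $\deg\Phi^1$ is the degree of a clutching function, which is the Chern
number. (As a check of the sign, the frame $z^2\,\partial/\partial z$ of $TS^2$
has degree~$2$.) In particular $m(w)$ does not depend on the extension.

Relative to a global section of $P$, the trivialization $\Phi^2$ has the form
$\mathrm{Ad}_{g(z)}$. Its determinant is real, and so has winding number zero.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Reduction to the augmented operator}\label{subsec:reduction}
Let $\XX_w$ consist of all sections $\zeta=(v,\alpha)$ of class $W^{1,p}_\loc$ for
which the norm
\begin{equation}\label{eq:norm}
\|\zeta\|_{\XX_w}:=\|\zeta\|_\infty
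+\big\|\,|\na^A\zeta|+|\ell_u^*v|+|\alpha|\,\big\|_{p,\lam}
\end{equation}
is finite. We define
\[
\YY_w:=\Y_w^{p,\lam}\oplus L^p_\lam(\g_P),\qquad
\DD_w\zeta:=(\D_w\zeta,L_w^*\zeta).
\]
The map $(\theta,\xi'\omega_0,\xi)\mapsto(2\theta(\partial_s),\xi+i\xi')$
identifies $\YY_w$ with $L^p_\lam(TM^u\oplus\g_P^\C)$. We have
$d_A\alpha=(\na^A_s\alpha_t-\na^A_t\alpha_s)\,\omega_0$ and
$-d_A^*\alpha=\na^A_s\alpha_s+\na^A_t\alpha_t$. Together with \eqref{eq:ell} this
gives
\begin{equation}\label{eq:DD}
\DD_w\begin{pmatrix}v\\ \alpha\end{pmatrix}
=\begin{pmatrix}\na^A_sv+J\na^A_tv+\ell_u\alpha+Zv\\
\na^A_s\alpha-i\na^A_t\alpha+\ell_u^*v\end{pmatrix},
\end{equation}
where $Zv:=-J(\na_vJ)(d_Au)^{1,0}(\partial_s)$. Since $u(P)$ has compact closure,
$|\ell_u|\leq C$ and $|Z|\leq C|d_Au|\in L^p_\lam$. Therefore
$\DD_w:\XX_w\to\YY_w$ is bounded.

\begin{thm}\label{thm:aug}
If $1-2/p<\lam<2-2/p$, then $\DD_w:\XX_w\to\YY_w$ is Fredholm, with real index
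$2\bar n+2m(w)$.
\end{thm}

We prove this in Section~\ref{subsec:aug}, and first deduce the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Part (i).} The space $\Y_w^{p,\lam}$ is an $L^p$-space, hence complete. A
Cauchy sequence in $\XX_w$ converges uniformly, and in $W^{1,p}$ on every disc. By
Fatou's lemma it converges to the same limit in the norm \eqref{eq:norm}. So
$\XX_w$ is complete.

If $L_w^*\zeta=0$, then $|L_u^*v|=|d_A^*\alpha|\leq C|\na^A\zeta|$. By
\eqref{eq:ell}, the norms $\|\cdot\|_{w,p,\lam}$ and $\|\cdot\|_{\XX_w}$ are
therefore equivalent on such sections. Thus $\X_w^{p,\lam}$ is the kernel of the
bounded operator $L_w^*:\XX_w\to L^p_\lam(\g_P)$, and it is complete.

\textbf{Part (ii).} The operator $\D_w$ is bounded, being a restriction of
$\DD_w$.

We show that $L_w^*:\XX_w\to L^p_\lam(\g_P)$ is onto. Its image is the projection
of $\im\DD_w$ to the second summand of $\YY_w$, so it has finite codimension by
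Theorem~\ref{thm:aug}. Being the image of a bounded operator between Banach
spaces, it is then closed. Let $\xi\in L^{p'}_{-\lam}(\g_P)$ annihilate it, where
$1/p+1/p'=1$. Testing with smooth, compactly supported $(v,\alpha)$, we obtain
\[
L_u\xi=0,\qquad d_A\xi=0
\]
in the sense of distributions. The second equation reads $d\xi=-[a,\xi]$ in a
trivialization. By induction $\xi\in W^{j,p'}_\loc$ for all $j$, so $\xi$ is smooth
and parallel. The first equation and Proposition~\ref{prop:gauge} show that $\xi$
vanishes on $\Om_R$. Hence $\xi=0$, and $L_w^*$ is onto by the Hahn--Banach
theorem.

Now $\ker\D_w=\ker\DD_w$ and $\im\D_w=\{y\mid(y,0)\in\im\DD_w\}$. So $\im\D_w$ is
closed, and $y\mapsto(y,0)$ induces an injection $\coker\D_w\to\coker\DD_w$. This
injection is onto because $L_w^*$ is. Part (ii) now follows from
Theorem~\ref{thm:aug}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:aug} (augmented operator)}\label{subsec:aug}
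For an integer $k\geq0$ let $\HH_k$ be the space of all $f\in W^{1,p}_\loc(\C,\C)$
with finite norm
\[
\|f\|_{\HH_k}:=\|f\|_{W^{1,p}(B_1)}+\|z^{-k}f\|_{L^\infty(\Om_1)}
+\|d(z^{-k}f)\|_{L^p_\lam(\Om_1)} .
\]
One may think of its elements as sections of the line bundle of degree $k$ over
$S^2$. It is complete for the same reason as $\XX_w$. By (F1), the norm of $\HH_0$
is equivalent to $\|f\|_\infty+\|df\|_{p,\lam}$. The next two propositions are
proved in Section~\ref{subsec:proofs}.

\begin{prop}\label{prop:dbar}
Let $1-2/p<\lam<2-2/p$ and $k\geq0$. Then $\dbar$ defines a bounded surjection
$\dbar_k:\HH_k\to L^p_{\lam-k}$, whose kernel consists of the polynomials in $z$
of degree at most $k$. In particular its real index is $2k+2$.
\end{prop}

\begin{prop}\label{prop:N}
For every positive definite Hermitian endomorphism $Q$ of $\g^\C$, the following
operator is an isomorphism:
\[
N_Q:=\begin{pmatrix}\dbar&1\\ Q&\partial\end{pmatrix}:
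W^{1,p}_\lam(\C,\g^\C\oplus\g^\C)\to L^p_\lam(\C,\g^\C\oplus\g^\C).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:aug}]
Put $\Phi:=\Phi^1\oplus\Phi^2$ and $Q(z):=\ell_{x(z)}^*\ell_{x(z)}$. As
$z\to\infty$, the map $Q(z)$ converges to the positive definite map
$Q_\infty:=\ell_{x_\infty}^*\ell_{x_\infty}$. The set $x(\Om_R)\cup\{x_\infty\}$
is a compact subset of $S$, so $\Phi$, $Q$ and their inverses are bounded on
$\Om_R$. Let $c=(h,\eta,\beta)$ be a function on $\Om_R$ and let
$\zeta=(v,\alpha):=\Phi c$. By \eqref{eq:Phi},
\begin{equation}\label{eq:zero}
\ell_u\alpha=\Phi^1(0,\beta),\qquad \ell_u^*v=\Phi^2(Q\eta).
\end{equation}
In the gauge $\sigma$, the frame $\Phi_z$ is a smooth function of $x(z)\in S$.
Hence \eqref{eq:local} and Proposition~\ref{prop:gauge} give
\begin{equation}\label{eq:first}
|\na^A\zeta-\Phi\,dc|\leq C\big(|dx|+|\sigma^*A|\big)|c|\leq C|d_Au|\,|c|.
\end{equation}

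We now add a line bundle. Put $m:=m(w)$ and $k:=|m|$, so that $k\geq0$ and
$k+m\geq0$. Let $\underline\C$ be the trivial line bundle over $\C$. By
Lemma~\ref{le:deg}, the trivialization $z^{-m}\oplus\Phi^1$ of
$\underline\C\oplus TM^u$ has degree zero, and so has $\Phi^2$. After increasing
$R$ we may extend each of them to a smooth complex trivialization over $\C$. Let
$\Psi$ be the direct sum of the two extensions. Thus
\begin{equation}\label{eq:Psi}
\Psi(f,c)=(z^{-m}f,\Phi c)\qquad\text{on }\Om_R .
\end{equation}
We compare $\dbar_k\oplus\DD_w$ with the operator
\[
D:=\dbar_{k+m}\oplus(\dbar_0)^{\oplus\bar n}\oplus N_{Q_\infty}:X\to Y,
\]
which acts on the variables $f$, $h$ and $(\eta,\beta)$. Here
\begin{align*}
X&:=\HH_{k+m}\oplus(\HH_0)^{\bar n}\oplus W^{1,p}_\lam(\C,\g^\C\oplus\g^\C),\\
Y&:=L^p_{\lam-k-m}\oplus(L^p_\lam)^{\bar n}\oplus L^p_\lam(\C,\g^\C\oplus\g^\C).
\end{align*}

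\begin{claim}\label{claim:iso}
$\Psi$ induces isomorphisms of Banach spaces $X\to\HH_k\oplus\XX_w$ and
$Y\to L^p_{\lam-k}\oplus\YY_w$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:iso}]
For $Y$ this follows from \eqref{eq:Psi} and the bounds on $\Phi^{\pm1}$.

By (F1) and because $\lam>0$, the norm of $W^{1,p}_\lam$ dominates the supremum
norm. So the norm of $X$ is equivalent to the sum of $\|f\|_{\HH_{k+m}}$ and
\begin{equation}\label{eq:c}
\|c\|_\infty+\|dc\|_{p,\lam}+\|(\eta,\beta)\|_{p,\lam}.
\end{equation}
Over $B_R$, the norms of $(f,c)$ and of $\Psi(f,c)$ are both equivalent to
$\|(f,c)\|_{W^{1,p}(B_R)}$, again by (F1). Over $\Om_R$, the $\HH_k$-norm of
$z^{-m}f$ equals the $\HH_{k+m}$-norm of $f$. Finally, over $\Om_R$ the norm
\eqref{eq:norm} of $\Phi c$ is equivalent to \eqref{eq:c}. This follows from
\eqref{eq:zero}, \eqref{eq:first}, the bounds on $\Phi^{\pm1}$ and $Q^{\pm1}$, and
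the inequality
$\big\||d_Au|\,|c|\big\|_{p,\lam}\leq\|d_Au\|_{p,\lam}\|c\|_\infty$.
\end{proof}

\begin{claim}\label{claim:compact}
The operator $K:=\Psi^{-1}(\dbar_k\oplus\DD_w)\Psi-D:X\to Y$ is compact.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:compact}]
By \eqref{eq:DD}, the leading part of $\dbar_k\oplus\DD_w$ is $\dbar$ in any
complex trivialization of $\underline\C\oplus TM^u$, and $\partial$ in any complex
trivialization of $\g_P^\C$. So the derivatives cancel, and $K$ is multiplication
by a smooth field of real linear maps. By (F1), the truncation
$\mathbf 1_{B_r}K$ is compact for each $r$.

On $\Om_R$ the factor $z^{-m}$ commutes with $\dbar$, so the first component of
$K(f,c)$ vanishes there. For the other components, \eqref{eq:DD}, \eqref{eq:zero}
and \eqref{eq:first} yield
\[
|K(f,c)|\leq C|d_Au|\,|c|+|Q-Q_\infty|\,|\eta|\qquad\text{on }\Om_R .
\]
For $r\geq R$ the operator norm of $K-\mathbf 1_{B_r}K$ is therefore at most
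\[
C\Big(\|d_Au\|_{L^p_\lam(\Om_r)}+\sup_{\Om_r}|Q-Q_\infty|\Big).
\]
This tends to zero as $r\to\infty$. Thus $K$ is a norm limit of compact operators.
\end{proof}

By Propositions~\ref{prop:dbar} and~\ref{prop:N}, the operator $D$ is Fredholm of
index $2(k+m)+2+2\bar n$. By the two claims, so is $\dbar_k\oplus\DD_w$. Hence the
summand $\DD_w$ is Fredholm. Subtracting $\ind\dbar_k=2k+2$, we find
$\ind\DD_w=2\bar n+2m$, as asserted in Theorem~\ref{thm:aug}.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:dbar} and \ref{prop:N}}
\label{subsec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:dbar}]
Boundedness follows from $\dbar f=z^k\dbar(z^{-k}f)$. For $j\geq0$ we have
$d(z^{-j})=O(|z|^{-2})$ on $\Om_1$. Since $\lam<2-2/p$, this gives
\begin{equation}\label{eq:zj}
z^{-j}\in L^\infty(\Om_1),\qquad d(z^{-j})\in L^p_\lam(\Om_1).
\end{equation}
So $\HH_k$ contains the polynomials of degree at most $k$. Conversely, an element
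of $\ker\dbar_k$ is an entire function of growth $O(|z|^k)$, hence such a
polynomial.

\textbf{Surjectivity for $k=0$.} For $g\in C^\infty_c(\C,\C)$ consider the Cauchy
transform
\[
f(z):=(Tg)(z):=\frac1{2\pi}\int_\C\frac{g(\tau)}{z-\tau}\,d^2\tau .
\]
It is smooth and solves $\dbar f=g$. At infinity $f=O(|z|^{-1})$ and
$df=O(|z|^{-2})$, so $f\in W^{1,p}(\C)$. Replacing $\tau$ by $z\tau$ we get, for
$z\neq0$,
\[
|z|^{\lam-1}|f(z)|\leq\frac1{2\pi}\int_\C
\frac{|z|^\lam|g(z\tau)|}{|1-\tau|}\,d^2\tau .
\]
As a function of $z$, the numerator has $L^p$-norm
$|\tau|^{-\lam-2/p}\big\||z|^\lam g\big\|_p$. So Minkowski's integral inequality
gives
\begin{equation}\label{eq:dilation}
\big\||z|^{\lam-1}f\big\|_p\leq I\,\big\||z|^\lam g\big\|_p,
\end{equation}
with $I$ as in \eqref{eq:I}. This integral converges at $0$ because $\lam+2/p<2$,
and at $\infty$ because $\lam+2/p>1$. Its singularity at $1$ is integrable.

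For $r>0$ put $\rho:=1+\min\{|z|,r\}^\lam$. This function is bounded, and
$|d\rho|\leq\lam|z|^{\lam-1}\mathbf 1_{B_r}\in L^p$. Hence $\rho f\in W^{1,p}(\C)$.
Applying (F2) to $\rho f$, and then \eqref{eq:dilation}, we obtain
\begin{align*}
\|\rho\,df\|_p&\leq\|d(\rho f)\|_p+\|f\,d\rho\|_p\\
&\leq C_p\|\rho g\|_p+(C_p+1)\|f\,d\rho\|_p\leq C\|g\|_{p,\lam},
\end{align*}
where $C$ is independent of $g$ and $r$. Letting $r\to\infty$ gives
$\|df\|_{p,\lam}\leq C\|g\|_{p,\lam}$. Since $f$ tends to zero at infinity,
Lemma~\ref{le:limit} in the appendix gives the same bound for $\|f\|_\infty$. By
density, $T$ extends to a bounded operator $L^p_\lam\to\HH_0$ with $\dbar Tg=g$.

\textbf{Surjectivity for $k>0$.} Write $g\in L^p_{\lam-k}$ as $g=g_0+z^kg_1$, where
$g_0:=\mathbf 1_{B_1}g$ and $g_1:=\mathbf 1_{\Om_1}z^{-k}g$. Both lie in
$L^p_\lam$, and
\[
f:=Tg_0+z^k\,Tg_1
\]
solves $\dbar f=g$. On $\Om_1$ we have $z^{-k}f=z^{-k}Tg_0+Tg_1$. By
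\eqref{eq:zj} and the product rule, $f\in\HH_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:N}]
The operator
\[
N':=\begin{pmatrix}-\partial&1\\ Q&-\dbar\end{pmatrix}
\qquad\text{satisfies}\qquad N_QN'=N'N_Q=Q-\Delta,
\]
where $Q-\Delta$ acts on each of the two components. By the Fourier transform,
$Q-\Delta$ is bijective on tempered distributions. Diagonalizing $Q$ and using
(F3), we see that its inverse is bounded from $L^p$ to $W^{2,p}$. So
$N_Q:W^{1,p}\to L^p$ is injective and has the bounded right inverse
$N'(Q-\Delta)^{-1}$. It is thus an isomorphism.

Now let $\rho:=(1+\varepsilon^2|z|^2)^{\lam/2}$ with $\varepsilon>0$. Then
$|d\rho|\leq\lam\varepsilon\rho$, and multiplication by $\rho$ gives isomorphisms
$W^{1,p}_\lam\to W^{1,p}$ and $L^p_\lam\to L^p$. The difference
$\rho N_Q\rho^{-1}-N_Q$ is multiplication by a matrix of norm at most
$\lam\varepsilon$. For small $\varepsilon$ the operator
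$\rho N_Q\rho^{-1}:W^{1,p}\to L^p$ is therefore invertible, which is the
assertion.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:gauge} (Gauge at infinity)}

The following lemma depends only on (F1).

\begin{lemma}\label{le:limit}
If $f\in W^{1,p}_\loc(\C,\C)$ and $df\in L^p_\lam$, then $f$ has a limit
$f(\infty)$ at infinity, and $\|f-f(\infty)\|_\infty\leq C\|df\|_{p,\lam}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:limit}]
For $j\geq0$ let $U_j:=\{2^j\leq|z|\leq2^{j+1}\}$. By (F1) for $U_0$ and scaling,
the oscillation of $f$ on $U_j$ is at most
\[
C\,2^{j(1-2/p)}\|df\|_{L^p(U_j)}\leq C\,2^{j(1-2/p-\lam)}\|df\|_{p,\lam}.
\]
These bounds are summable, since $\lam>1-2/p$. The oscillation on $\overline B_1$
is at most $C\|df\|_{p,\lam}$. Consecutive sets in the sequence
$\overline B_1,U_0,U_1,\dots$ intersect, so both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauge}]
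Since $u(P)$ has compact closure, there are points $q_\nu\in P$, lying over a
sequence $z_\nu\to\infty$, such that $u(q_\nu)$ converges to some $x_\infty\in M$.
Let $\chi:M\to\R$ be smooth and $G$-invariant. Then $\chi\circ u$ descends to $\C$,
and its differential $d\chi(u)\,d_Au$ lies in $L^p_\lam$. By Lemma~\ref{le:limit}
it has a limit at infinity, which we may compute along $z_\nu$:
\begin{equation}\label{eq:chi}
\lim_{z\to\infty}(\chi\circ u)(z)=\chi(x_\infty).
\end{equation}
Taking $\chi=|\mu|^2$ and using $\mu\circ u\in L^p_\lam$, we find
$\mu(x_\infty)=0$.

By (H) and the slice theorem there is a slice $S$ through $x_\infty$. The moment
map vanishes on the orbit $Gx_\infty$. So by \eqref{eq:mu} this orbit is isotropic,
which means that $\im L_{x_\infty}\perp J\im L_{x_\infty}$. As $L_{x_\infty}$ is
injective, so is $\ell_{x_\infty}$. After shrinking $S$, the map $\ell_y$ is
injective for all $y\in S$.

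Let $S'$ be any open neighborhood of $x_\infty$ in $S$. Apply \eqref{eq:chi} to an
invariant bump function that is supported in $GS'$ and equals $1$ at $x_\infty$.
It follows that $u$ maps the fiber $P_z$ into $GS'$ for all large $|z|$. For $S'=S$
this provides $R\geq1$ such that, for each $z\in\Om_R$, exactly one point
$\sigma(z)\in P_z$ is mapped to $S$. Explicitly, if $q\in P_z$ and $u(q)=gy$ with
$(g,y)\in G\times S$, then $\sigma(z)=qg$. Hence $\sigma$ is smooth. Since $S'$ was
arbitrary, $x=u\circ\sigma$ converges to $x_\infty$.

For $y\in S$ the map $T_yS\oplus\g\to T_yM$, $(v,\xi)\mapsto v+L_y\xi$, is an
isomorphism. Its inverse is uniformly bounded on the compact set
$x(\Om_R)\cup\{x_\infty\}$. By \eqref{eq:local} this map sends $(dx,\sigma^*A)$ to
$d_Au$. Therefore $|dx|+|\sigma^*A|\leq C|d_Au|$.
\end{proof}

\end{document}
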